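\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\N{\mathcal{N}}
\def\I{\mathcal{I}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\lt{\tilde{\lambda}}
\def\st{\tilde{s}}
\def\pit{\tilde{\pi}}
\def\tht{\tilde{\theta}}
\def\kl{\mathrm{kl}}

\begin{document}

\title{Adaptive CSMA under the SINR Model:\\ The Optimal Accuracy of Local Fugacity Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how accurately the links of a wireless network can compute, from local information, the CSMA fugacities that support given service rates. The known local methods are Bethe and Kikuchi approximations, which are exact on special topologies but have no general error bound. We consider arbitrary networks in the plane under the SINR model with bounded neighbourhoods, and arbitrary target rates in the interior of the rate region. We first prove that the Gibbsian problem restricted to any set of links recovers the exact fugacities, with a total rate-weighted squared error at most proportional to the size of the boundary of that set. No decay of correlations is assumed. This gives a deterministic algorithm with information radius $R$ whose mean squared fugacity error and mean service rate error are both $O(1/R)$, independently of the network size. We then prove that both orders are optimal among all algorithms of radius $R$. We also prove that averaging over links is necessary: for every $R$, every such algorithm misses some fugacity by more than $20\%$ on some network.
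\end{abstract}

\section{Introduction}

Adaptive CSMA schedules a wireless network by sampling from a Gibbs distribution with one parameter, the fugacity, per link. Every service rate vector in the interior of the rate region is attained by some choice of fugacities, both for conflict graphs \cite{jw} and under the signal-to-interference-plus-noise ratio (SINR) model \cite{choi}. Computing these fugacities is intractable on general graphs \cite{bgs,montanari}. This has motivated algorithms in which each link estimates its fugacity from the target rates of nearby links.

For the SINR model, Swamy, Ganti and Jagannathan \cite{sgj} proposed the local Gibbsian method. It solves a small convex problem on each neighbourhood and combines the solutions. Their main theorem states that its output is the unique vector of Bethe approximated fugacities. The theorem identifies the output, but does not bound its distance from the exact fugacities or the error in the resulting service rates.

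More is known for conflict graphs. The Bethe formula of \cite{ysy} is exact on trees. Van Houdt \cite{vh1} found exact formulas for chordal graphs. The Kikuchi and region based methods of \cite{vh2,sbgj} are also exact on chordal graphs, and are evaluated numerically on other topologies. Recently, \cite{exchange} gave dynamics that converge rapidly to the Gibbs distribution with prescribed rates, provided that the rates are below a constant fraction of the inverse degree. We know of no earlier bound on the error of locally computed fugacities that covers general spatial networks at all feasible loads.

In this paper we determine the best possible order of this error as a function of the information radius $R$. Our results are as follows.
\begin{itemize}
\item On any set $A$ of links, the solution of the local Gibbsian problem differs from the exact fugacities by a total rate-weighted squared error of $O(|\partial A|)$, where $\partial A$ is the boundary of $A$ (Theorem~\ref{thm_area}). The constant depends only on the neighbourhood size and the gap to capacity.
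\item An algorithm of radius $R$ achieves mean squared fugacity error $O(1/R)$ and mean absolute service rate error $O(1/R)$ (Theorem~\ref{thm_alg}). The latter is the error measure used in the simulations of \cite{sgj}.
\item At a fixed, sufficiently small gap to capacity, no algorithm of radius $R$ improves either order. The fugacity error of the worst link does not tend to zero at all (Theorem~\ref{thm_lower}). These lower bounds apply in particular to every Bethe or Kikuchi formula of bounded radius.
\end{itemize}

Several ingredients come from earlier work. Our algorithm cuts the network along thin strips, as in the shifting technique \cite{hm}. Such decompositions have been used to approximate log-partition functions \cite{js} and to reduce CSMA delay \cite{ss}, and the upper bound on the service rate error is an easy consequence of this idea. The new results are that the local solutions approximate the \emph{fugacities of the uncut network}, and the lower bounds. We need a bound on the fugacities that does not grow with the network. Kahn and Kayll \cite{kk} proved such a bound for matchings, whereas the bound for general conflict graphs in \cite{bgs} grows with the number of links. Lemma~\ref{lem_kl} is a version of the strong convexity estimates used in learning Gibbs distributions \cite{montanari,aaks}. The lower bounds are built on the lattice Widom--Rowlinson model, whose phase transition is classical \cite{lg}.

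Section~\ref{sec_model} describes the model. Section~\ref{sec_local} defines the local problems and the algorithm. Section~\ref{sec_upper} proves the accuracy guarantees, and Section~\ref{sec_lower} proves the lower bounds. Section~\ref{sec_conc} concludes and states what remains open.

\section{Model and Preliminaries}\label{sec_model}

We use the model of \cite{sgj}. A set $\N$ of $N$ links is represented by points in the plane. Link $i$ has length $r_{ii}$ and power $P_i$, and $r_{ij}$ is the distance between distinct links $i$ and $j$.

\emph{Interference model:} Interference from beyond a close-in radius is neglected, and we take this radius as the unit of length. Two distinct links are \emph{neighbours} if $r_{ij}\le1$. This defines the interference graph. Let $\N_i$ consist of $i$ and its neighbours, and assume that $|\N_i|\le\Delta$ for all $i$. For $A\subseteq\N$, the \emph{boundary} $\partial A$ is the set of links outside $A$ that have a neighbour in $A$. A schedule $x\in\{0,1\}^{\N}$ is \emph{feasible} if every active link $i$ satisfies
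\[
P_ir_{ii}^{-\alpha}\ \ge\ T\Big(w+\sum_{j\in\N_i\setminus\{i\}}x_jP_jr_{ij}^{-\alpha}\Big).
\]
Here $\alpha$ is the path loss exponent, $w$ the noise power and $T$ the SINR threshold. Let $\I$ be the set of feasible schedules, and $\I_A$ the set of those supported in $A$. We will use three elementary properties.
\begin{itemize}
\item[(P1)] Silencing links preserves feasibility.
\item[(P2)] If $A$ and $A'$ are disjoint and no link of $A$ is a neighbour of a link of $A'$, then $\I_{A\cup A'}=\I_A\times\I_{A'}$.
\item[(P3)] A square of side $1/2$ contains at most $\Delta$ links. Hence at most $16\Delta r^2$ links lie within $r\ge1$ hops of any link.
\end{itemize}

\emph{Rate region:} The rate region $\Lambda$ is the convex hull of $\I$. By (P1), if $0\le y\le y'$ and $y'\in\Lambda$, then $y\in\Lambda$. For $0<\eps<1$, a target vector $s$ is \emph{$\eps$-feasible} if all $s_i>0$ and $s\in(1-\eps)\Lambda$. In that case every link is feasible on its own. The interference graph has a proper colouring with $\Delta$ colours, so $\Delta^{-1}\one\in\Lambda$ by (P2). By convexity,
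\begin{equation}\label{eq_slack}
s+(\eps/\Delta)\one\in\Lambda .
\end{equation}
Thus $s$ is an interior point of $\Lambda$. Conversely, every interior point is $\eps$-feasible for some $\eps$.

\emph{Adaptive CSMA:} Given fugacities $\lambda$, the stationary distribution of CSMA is
\[
p_\lambda(x)=\frac{\lambda^x}{Z_{\N}(\lambda)},\quad x\in\I,
\qquad\text{where}\quad \lambda^x=\prod_{i:x_i=1}\lambda_i,\quad Z_A(\lambda)=\sum_{x\in\I_A}\lambda^x .
\]
Its mean is the vector of service rates. We write $\theta_i=\ln\lambda_i$, and we call $\pi_i=\lambda_i/(1+\lambda_i)$ the \emph{attempt probability}. Tildes and superscripts on $\lambda$ carry over to $\theta$ and $\pi$.

Let $H$ denote entropy and $D$ relative entropy, in natural units. If $\lambda>0$ and $\nu$ is a distribution on $\I$ with mean $y$, then
\begin{equation}\label{eq_var}
0\le D(\nu\|p_\lambda)=\ln Z_{\N}(\lambda)-\sum_i\theta_iy_i-H(\nu).
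\end{equation}
In particular, $p_\lambda$ has the largest entropy among distributions on $\I$ with the same mean. For every interior point $s$ of $\Lambda$ there is a unique $\lambda>0$ such that $p_\lambda$ has mean $s$ \cite[Proposition 3.2, Theorem 3.3]{wj}. We call this $\lambda$ the vector of \emph{exact fugacities}.

\begin{definition}
An algorithm is \emph{$R$-local} if its output $\lt_i\ge0$ at link $i$ depends only on the absolute positions, lengths, powers and targets of the links within distance $R$ of $i$. Let $\st$ be the mean of $p_{\lt}$. The fugacity error and the service rate errors are
\[
e_f=\frac1N\sum_i s_i\Big(\frac{\lt_i}{\lambda_i}-1\Big)^2,\qquad
e_1=\frac1N\sum_i|\st_i-s_i|,\qquad
e_2=\frac1N\sum_i(\st_i-s_i)^2 .
\]
\end{definition}
Note that $e_2\le e_1$. The method of \cite{sgj} is $2$-local.

\section{The Local Gibbsian Problems on Regions}\label{sec_local}

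Let $s$ be $\eps$-feasible. The \emph{local Gibbsian problem} on a set $A\subseteq\N$ is
\begin{equation}\label{eq_local}
\ln\lambda^A=\arg\max_{v\in\mathbb{R}^A}\ \sum_{i\in A}s_iv_i-\ln\sum_{x\in\I_A}\exp\Big(\sum_{i\in A}x_iv_i\Big).
\end{equation}
The local problem of \cite{sgj} takes $A=\N_j$ and enforces only the SINR constraint of link $j$. Here $A$ is arbitrary and the constraints of all its links are enforced. By (P1), the restriction of $s$ is $\eps$-feasible for the subnetwork $A$. Hence \eqref{eq_local} has a unique solution, namely the exact fugacities of that subnetwork.

Fix $R\ge6$ and put $M=\lfloor R/6\rfloor$. For $c\in M\mathbb{Z}^2$ and $0\le k\le M$, let
\[
S_{c,k}=c+[-M/2-k,\,M/2+k)^2 .
\]
The cells $S_{c,0}$ tile the plane. For $1\le k\le M$, the $k$th \emph{ring} of $c$ is $S_{c,k}\setminus S_{c,k-1}$.

\medskip
\noindent\rule{\linewidth}{0.5pt}\\
\textbf{Algorithm 1:} Local Gibbsian method of radius $R$\\[-1ex]
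\noindent\rule{\linewidth}{0.5pt}
\begin{enumerate}
\item For each $c$, select the ring of $c$ that contains the fewest links, taking the innermost one in case of ties. Let $G$ be the set of links in selected rings, called \emph{guards}.
\item If $i\in G$, set $\lt_i=0$.
\item Otherwise, let $A$ be the connected component of $i$ in the interference graph with $G$ removed. Solve \eqref{eq_local} and set $\lt_i=\lambda_i^A$.
\end{enumerate}
\noindent\rule{\linewidth}{0.5pt}
\medskip

\emph{Number of guards:} The $M$ rings of $c$ are disjoint subsets of $S_{c,M}$, and every point lies in nine of the squares $S_{c,M}$. Since $M\ge R/12$,
\begin{equation}\label{eq_guards}
|G|\le 9N/M\le108N/R .
\end{equation}

\emph{Information exchange:} Rings have unit width, so no path in the interference graph jumps over a ring. If $i\in S_{c,0}$ is not a guard, its component therefore lies in $S_{c,M}$. The guards in this square are determined by the rings of the centres $c'$ with $\|c-c'\|_\infty\le2M$. These rings lie within distance $4\sqrt2M\le R$ of every point of $S_{c,0}$. Thus the algorithm is $R$-local.

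\emph{Computational complexity:} By (P3), a component has at most $36\Delta M^2\le\Delta R^2$ links. Each link therefore solves a concave maximization in at most $\Delta R^2$ variables, over at most $2^{\Delta R^2}$ schedules, whatever the value of $N$. As in \cite{sgj}, we take the local problems to be solved exactly.

\section{Accuracy of the Local Gibbsian Method}\label{sec_upper}

We first establish three properties of Gibbs distributions, and then combine them.

\subsection{Structural properties}

In this subsection, $\lambda>0$ is arbitrary and $s$ is the mean of $p_\lambda$. We write $H_\lambda(A)$ for the entropy of $x_A=(x_i)_{i\in A}$ under $p_\lambda$. The first lemma compares a region with the same region in isolation.

\begin{lemma}\label{lem_boundary}
For every $A\subseteq\N$ and every distribution $\nu$ on $\I_A$ with mean $y$,
\[
H(\nu)+\sum_{i\in A}\theta_iy_i\ \le\ \ln Z_A(\lambda)\ \le\ H_\lambda(A)+\sum_{i\in A}\theta_is_i+\sum_{j\in\partial A}\ln(1+\lambda_j).
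\]
\end{lemma}
\begin{proof}
The first inequality is \eqref{eq_var} for the subnetwork $A$. For the second, let $O=\N\setminus(A\cup\partial A)$. By (P2), $Z_{\N}\ge Z_AZ_O$. By (P1), every $u\in\I_A$ satisfies
\[
\P(x_A=u)\le\frac{\lambda^uZ_O}{Z_{\N}}\prod_{j\in\partial A}(1+\lambda_j)\le\frac{\lambda^u}{Z_A}\prod_{j\in\partial A}(1+\lambda_j).
\]
Take logarithms and average with respect to the law of $x_A$.
\end{proof}

Next, slack in the service rates bounds the fugacities independently of $N$. The exceptional set $B$ will be needed for the lower bounds. Write $t^+=\max(t,0)$.

\begin{lemma}\label{lem_bounded}
Let $B\subseteq\N$ and $0<\eta\le1$, and suppose that $s+\eta\one_{\N\setminus B}\in\Lambda$. Put $L=67\Delta/\eta^3$. Then
\begin{equation}\label{eq_weights}
\sum_{i\in F}\theta_i^+\le L\,(|F|+|B|)\qquad\text{for every }F\subseteq\N\setminus B .
\end{equation}
Moreover, $\lambda_i\ge s_i$ for all $i$. If $B=\emptyset$, then $\theta_i\le L$ and $\lambda_i\le Ks_i$ for all $i$, where $K=(1+e^L)^\Delta$.
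\end{lemma}
\begin{proof}
Let $A_r$ be the set of links within $r$ hops of $F\cup B$, and let $W_r=\sum_{i\in A_r\setminus B}\theta_i^+$. For $i\in A_r$, set $y_i=s_i+\eta\one\{i\notin B\}$ if $\theta_i>0$, and $y_i=0$ otherwise. By (P1), $y$ is the mean of a distribution on $\I_{A_r}$. Also, $\sum_{i\in A_r}\theta_i(y_i-s_i)\ge\eta W_r$.

Apply Lemma~\ref{lem_boundary}, using $H(\nu)\ge0$, $H_\lambda(A_r)\le|A_r|\ln2$ and $\ln(1+\lambda_j)\le\theta_j^++\ln2$. The set $\partial A_r=A_{r+1}\setminus A_r$ is disjoint from $B$, so
\[
\eta W_r\le W_{r+1}-W_r+|A_{r+1}|\ln2 .
\]
The sequence $W_r$ is bounded because the network is finite. Iterating and using (P3), we obtain
\[
W_0\le\ln2\sum_{r\ge1}\frac{|A_r|}{(1+\eta)^r}\le16\Delta\ln2\;\frac{(1+\eta)(2+\eta)}{\eta^3}\,|A_0|\le L|A_0| .
\]
This is \eqref{eq_weights}. With $B=\emptyset$ and $F=\{i\}$ it gives $\theta_i\le L$.

Finally, $s_i=\lambda_i\,\P(x_i=0\text{ and activating }i\text{ is feasible})$, so $\lambda_i\ge s_i$. This event occurs whenever all of $\N_i$ is silent. By (P1), the latter has probability at least $\prod_{j\in\N_i}(1+\lambda_j)^{-1}$, which is at least $1/K$ when $B=\emptyset$.
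\end{proof}

The third property is that relative entropy controls the errors of all the links together. Let $\kl(a\|b)$ be the relative entropy between Bernoulli distributions with means $a$ and $b$. The formula $\kl(a\|b)=\int_b^a\frac{a-t}{t(1-t)}\,dt$ gives
\begin{equation}\label{eq_pinsker}
\kl(a\|b)\ge2(a-b)^2,\qquad \kl(a\|b)\ge\frac{(a-b)^2}{2\max(a,b)} .
\end{equation}

\begin{lemma}\label{lem_kl}
Let $\lambda,\lt>0$, and let $\st$ be the mean of $p_{\lt}$. Then
\[
\sum_i\frac{\st_i}{\pit_i}\,\kl(\pit_i\|\pi_i)\le\Delta^2D(p_{\lt}\|p_\lambda).
\]
\end{lemma}
\begin{proof}
Greedily partition $\N$ into at most $\Delta^2$ classes, so that links in one class are at least three hops apart. Fix a class $U$ and condition on the schedule outside $U$. Call $i\in U$ \emph{free} if adding $i$ alone to that schedule is feasible.

Each SINR constraint involves a single set $\N_j$, and hence at most one link of $U$. Therefore a subset of $U$ can be added exactly when all its links are free. The free links are thus conditionally independent, and are active with probabilities $\pi_i$ under $p_\lambda$ and $\pit_i$ under $p_{\lt}$. In particular, $i$ is free with probability $\st_i/\pit_i$ under $p_{\lt}$. The chain rule for relative entropy gives
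\[
D(p_{\lt}\|p_\lambda)\ge\sum_{i\in U}\frac{\st_i}{\pit_i}\,\kl(\pit_i\|\pi_i).
\]
Now sum over the classes.
\end{proof}

\subsection{The local solutions approximate the exact fugacities}

\begin{theorem}\label{thm_area}
Let $s$ be $\eps$-feasible, with exact fugacities $\lambda$. There is a constant $C_1$, depending only on $\eps$ and $\Delta$, such that for every $A\subseteq\N$,
\[
\sum_{i\in A}s_i\Big(\frac{\lambda_i^A}{\lambda_i}-1\Big)^2\le C_1|\partial A|
\qquad\text{and}\qquad
\sum_{i\in A}s_i(\pi_i^A-\pi_i)^2\le\frac{34\Delta^6}{\eps^3}\,|\partial A| .
\]
\end{theorem}
\begin{proof}
By \eqref{eq_slack}, Lemma~\ref{lem_bounded} applies to both $\lambda$ and $\lambda^A$, with $B=\emptyset$ and $L=67\Delta^4/\eps^3$. Let $\nu$ and $\mu$ be the Gibbs distributions of the isolated subnetwork $A$ with fugacities $\lambda^A$ and $(\lambda_i)_{i\in A}$, respectively.

The law of $x_A$ under $p_\lambda$ is supported on $\I_A$ and has the same mean as $\nu$. Hence $H_\lambda(A)\le H(\nu)$. By \eqref{eq_var} and Lemma~\ref{lem_boundary},
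\[
D(\nu\|\mu)=\ln Z_A(\lambda)-\sum_{i\in A}\theta_is_i-H(\nu)\le\sum_{j\in\partial A}\ln(1+\lambda_j)\le(L+1)|\partial A| .
\]
Lemma~\ref{lem_kl}, applied to the subnetwork $A$, now gives
\begin{equation}\label{eq_main}
\sum_{i\in A}\frac{s_i}{\pi_i^A}\,\kl(\pi_i^A\|\pi_i)\le\Delta^2(L+1)|\partial A| .
\end{equation}
The second claim follows from the first inequality of \eqref{eq_pinsker}.

For the first claim, Lemma~\ref{lem_bounded} shows that $\lambda_i$ and $\lambda_i^A$ lie in $[s_i,Ks_i]$, and that $1+\lambda_i$ and $1+\lambda_i^A$ are at most $K$. Therefore
\[
\Big|\frac{\lambda_i^A}{\lambda_i}-1\Big|=\frac{(1+\lambda_i)(1+\lambda_i^A)}{\lambda_i}\,|\pi_i^A-\pi_i|\le\frac{K^2}{s_i}|\pi_i^A-\pi_i| .
\]
Since $\pi_i,\pi_i^A\le Ks_i$, the second inequality of \eqref{eq_pinsker} shows that the $i$th term of \eqref{eq_main} is at least $(\pi_i^A-\pi_i)^2/(2K^2s_i)$. The claim follows with $C_1=2K^6\Delta^2(L+1)$.
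\end{proof}

\begin{theorem}\label{thm_alg}
For every network, every $\eps$-feasible $s$ and every $R\ge6$, Algorithm 1 satisfies
\[
e_f\le\frac{108(C_1+1)}{R},\qquad e_2\le e_1\le\frac{108}{R},\qquad
\frac1N\sum_is_i(\pit_i-\pi_i)^2\le\frac{3780\,\Delta^6}{\eps^3R} .
\]
Every link that is not a guard receives exactly its target rate.
\end{theorem}
\begin{proof}
Let $A=\N\setminus G$. By (P2), problem \eqref{eq_local} on $A$ separates over the components of $A$. Hence $\lt=\lambda^A$ on $A$. The guards are silent, so $\st=s$ on $A$. Each guard contributes at most $1$ to each error sum, and $\partial A\subseteq G$. The bounds follow from Theorem~\ref{thm_area} and \eqref{eq_guards}.
\end{proof}

\emph{Remark:} With fixed fugacities, the guards receive no service. If the fugacities may vary in time, one can move the guards, in the spirit of \cite{ss}. In epoch $k=1,\dots,M$, select the $k$th ring of every cell. Link $i$ is then a guard in $g_i\le9$ epochs. If $M>9/\eps$, the inflated targets $s_iM/(M-g_i)$ are still in the interior of $\Lambda$. With these targets, the stationary rate of every link, averaged over the epochs, is exactly $s_i$.

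\section{Lower Bounds for All Local Algorithms}\label{sec_lower}

The construction uses two large blocks of links, each of which is almost entirely in one of two phases. The rates of the block links do not reveal whether the two phases tend to agree. We place low-rate links between the blocks, some of which benefit from agreement and others from disagreement. The fugacity needed by a link of the first kind then depends on whether links of the second kind exist far away.

\subsection{Three networks}\label{sec_three}

Fix $R\ge1$ and set
\[
z=10^7,\qquad\kappa=\frac1{8+16z},\qquad m=\lceil2R\rceil+\frac{100}{\kappa},\qquad n=3m .
\]

\emph{Positions:} The left and right \emph{blocks} are $n\times n$ grids of \emph{sites}. The site in column $j$ and row $l$ is at $(\mp(1+0.9(j-1)),\,0.9\,l)$, for $1\le j,l\le n$. Each site carries one link of type $+$ and one of type $-$, placed $0.01$ to either side of it horizontally.

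Let $u_l$ and $v_l$ be the sites in column $1$ and row $l$ of the left and right blocks. At $u_l$, the link nearer the vertical axis has type $+$. At $v_l$, it has type $\tau_l$, where $\tau_l=+$ for $l\le2m$ and $\tau_l=-$ for $l>2m$. At all other sites the $+$ link is on the left. Let
\[
J_1=\{1,\dots,m\},\qquad J_2=\{2m+1,\dots,3m\},\qquad J_3=J_1\cup J_2 .
\]
For $k=1,2,3$, \emph{network $k$} consists of both blocks and, for each $l\in J_k$, a link of a third type at $(0,0.9\,l)$, called a \emph{probe}.

Two block links are neighbours exactly when their sites are equal or adjacent in one grid. The only block links that neighbour probe $l$ are the $+$ link of $u_l$ and the $\tau_l$ link of $v_l$. Thus we may take $\Delta=10$, and $N\le38m^2$.

\emph{Powers:} Choose $P\ge9\cdot50^\alpha+w+1$. Give powers $P$, $P^3$ and $P^5$ to the $-$ links, the probes and the $+$ links, respectively. Give every link the length $(TP)^{-1/\alpha}$. An active link $i$ then succeeds exactly when its interference plus noise is at most $PP_i$.

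Distinct links are at least $1/50$ apart, so this holds if no active neighbour is more powerful than $i$. It fails otherwise, since such a neighbour contributes at least $P^2P_i$. Say that two links \emph{conflict} if they are neighbours of different types. We have shown that a schedule is feasible exactly when it contains no conflicting pair.

\emph{Targets:} Let $p_0$ be the Gibbs distribution of the two blocks alone, with all fugacities equal to $z$. The target of a block link is its service rate under $p_0$. The target of a probe is $\kappa$.

Write $\sigma(u)\in\{+1,-1,0\}$ for the type of the active link at site $u$, where $0$ means that the site is idle. Under $p_0$ the blocks are independent and identically distributed, and the law of each is invariant under $\sigma\mapsto-\sigma$. Define the phases and the number of defects by
\[
\Phi=\operatorname{sgn}\sum_{l=1}^n\sigma(u_l),\qquad
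\Psi=\operatorname{sgn}\sum_{l=1}^n\sigma(v_l),\qquad
X=\sum_{l=1}^n\big(\one\{\Phi\sigma(u_l)\ne1\}+\one\{\Psi\sigma(v_l)\ne1\}\big),
\]
where $\operatorname{sgn}0=0$. The next lemma says that creating defects costs relative entropy.

\begin{lemma}\label{lem_rigid}
All targets lie in $[\kappa,1/2-4\kappa]$. Every distribution $\nu$ on the feasible schedules of the two blocks satisfies
\[
\E_\nu X\le D(\nu\|p_0)+m/100 .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app_rigid}.
\end{proof}

\begin{lemma}\label{lem_region}
In any of the three networks, let $y\in[0,1]^{\N}$ satisfy $y_i+y_j\le1$ for every conflicting pair. If $y_i\le1/2-2\kappa$ for all but at most $m/4$ links, then $y\in\Lambda$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app_region}.
\end{proof}

These lemmas give $s+\kappa\one\in\Lambda$. Since $s/(1-\kappa)\le s+\kappa\one$, the targets are $\kappa$-feasible in all three networks.

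\subsection{The exact fugacities depend on distant links}

For $l\in J_3$, let $\pi_l^*$ be the exact attempt probability of probe $l$ in network 3. Let $\pi_l^\circ$ be its exact attempt probability in whichever of networks 1 and 2 contains it.

\begin{lemma}\label{lem_gap}
We have $\pi_l^*,\pi_l^\circ\ge\kappa$ for all $l\in J_3$, and $\sum_{l\in J_3}\ln(\pi_l^*/\pi_l^\circ)\ge m$.
\end{lemma}
\begin{proof}
\emph{Step 1: An entropy comparison.} Consider network $k$ with its exact fugacities, and let $\nu$ be the law of the block links. Probe $l$ is free if $\sigma(u_l)\ne+1$ and $\sigma(v_l)\ne\tau_l$. Let $a_l$ be the probability of this event. Given the block links, the free probes are independently active with probabilities $\pi_l$. Hence
\begin{equation}\label{eq_probe}
\pi_l=\kappa/a_l\ge\kappa .
\end{equation}
The entropy of the whole schedule is $H(\nu)+\sum_{l\in J_k}a_lh(\kappa/a_l)$, where $h$ is the binary entropy. Since $\nu$ and $p_0$ have the same mean, \eqref{eq_var} gives $H(\nu)=H(p_0)-D(\nu\|p_0)$.

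Let $\nu'$ be another law on feasible block schedules with the same mean, under which each probe $l$ is free with probability $a_l'\ge1/4$. Activating free probes independently with probabilities $\kappa/a_l'$ gives a distribution on $\I$ with mean $s$. Its entropy is at most that of the Gibbs distribution. The inequalities $t(1-t)\le-(1-t)\ln(1-t)\le t$ give
\[
\kappa\ln(ea/\kappa)-\kappa^2/a\ \le\ a\,h(\kappa/a)\ \le\ \kappa\ln(ea/\kappa).
\]
Comparing the two entropies, we obtain
\begin{equation}\label{eq_compare}
D(\nu\|p_0)-\kappa\sum_{l\in J_k}\ln a_l\ \le\ D(\nu'\|p_0)-\kappa\sum_{l\in J_k}\ln a_l'+4\kappa^2|J_k| .
\end{equation}

\emph{Step 2: Networks 1 and 2.} Here $\tau_l$ has a constant value $\tau$ on $J_k$. Let $\nu'$ have density $1+\tau\Phi\Psi$ with respect to $p_0$. Since $\E_{p_0}\Phi=\E_{p_0}\Psi=0$, each block has the same law under $\nu'$ as under $p_0$. Also, $D(\nu'\|p_0)\le\ln2$.

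Put $c_l=\E_{p_0}[\Phi\sigma(u_l)]=\E_{p_0}[\Psi\sigma(v_l)]$. By the sign symmetry,
\[
\E_{p_0}[\Phi\,\one\{\sigma(u_l)\ne+1\}]=-c_l/2,\qquad
\E_{p_0}[\Psi\,\one\{\sigma(v_l)\ne\tau\}]=-\tau c_l/2 ,
\]
and each of these two events has probability at least $1/2$. Independence of the blocks under $p_0$ gives $a_l'\ge(1+c_l^2)/4$.

We have $1-c_l\le2p_0(\Phi\sigma(u_l)\ne1)$. By Lemma~\ref{lem_rigid}, $\sum_l(1-c_l)\le\E_{p_0}X\le m/100$. The average of $c_l^2$ over $J_k$ is therefore at least $0.98$. Using $\ln(1+t)\ge t\ln2$ on $[0,1]$ and $\kappa m\ge100$ in \eqref{eq_compare}, we get
\begin{equation}\label{eq_single}
\frac1m\sum_{l\in J_k}\ln a_l\ \ge\ -1.02\ln2-\frac{\ln2}{\kappa m}-4\kappa\ \ge\ -0.72 .
\end{equation}

\emph{Step 3: Network 3.} Take $\nu'=p_0$, for which $a_l'\ge1/4$. Since $a_l\le1$, \eqref{eq_compare} gives $D(\nu\|p_0)\le2m\kappa\ln4+8m\kappa^2\le3\kappa m$. By Lemma~\ref{lem_rigid}, $\E_\nu X\le0.011m$.

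If row $l$ has no defect, its probe is free only if $\Phi=-1$ and $\Psi=-\tau_l$. The condition on $\Psi$ holds on at most one of $J_1$ and $J_2$. So the number of free probes is at most
\[
m\,\one\{\Phi=-1\}+X\ \le\ |\{l\in J_1:\sigma(u_l)=-1\}|+2X .
\]
All targets are at most $1/2$, so taking expectations gives $\sum_{l\in J_3}a_l\le0.522m$. By Jensen's inequality,
\begin{equation}\label{eq_both}
\frac1{2m}\sum_{l\in J_3}\ln a_l\le\ln0.261\le-1.34 .
\end{equation}
By \eqref{eq_probe}, \eqref{eq_single} and \eqref{eq_both}, the sum in the lemma is at least $2m(1.34-0.72)\ge m$.
\end{proof}

\subsection{Optimality of the error bounds}

To bound the service rate error from below, we must rule out fugacities that are far from the exact ones but give nearly the same rates. The next lemma does this without assuming any bound on those fugacities.

\begin{lemma}\label{lem_stable}
There is an absolute constant $C_2$ with the following property. In any of the three networks, let $\lt\ge0$ be arbitrary, and put
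\[
Q=\sum_i(\pit_i-\pi_i)^2,\qquad \delta^2=\sum_i(\st_i-s_i)^2 .
\]
If $\delta^2<\kappa^2m/16$, then $Q\le C_2\delta^2$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app_stable}.
\end{proof}

\begin{theorem}\label{thm_lower}
There are absolute constants $\kappa,c>0$ such that the following holds for all $\alpha,T,w$ and every $R\ge1$. There exist three networks with $\Delta=10$ and $\kappa$-feasible targets, all at least $\kappa$, such that every $R$-local algorithm satisfies:
\begin{enumerate}
\item on one of the networks, $e_f\ge c/R$ and $e_1\ge e_2\ge c/R$;
\item on one of the networks, $\max_i|\lt_i/\lambda_i-1|>1/5$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the networks of Section~\ref{sec_three}. Probes in $J_1$ are more than $0.9m>R$ away from probes in $J_2$. The algorithm therefore gives probe $l$ the same output $\lt_l$ in both networks that contain it.

The logarithm is $(1/\kappa)$-Lipschitz on $[\kappa,1]$. By Lemma~\ref{lem_gap}, $\sum_{l\in J_3}|\pi_l^*-\pi_l^\circ|\ge\kappa m$. The Cauchy--Schwarz inequality gives
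\[
\sum_{l\in J_3}\big[(\pit_l-\pi_l^*)^2+(\pit_l-\pi_l^\circ)^2\big]\ge\frac12\sum_{l\in J_3}(\pi_l^*-\pi_l^\circ)^2\ge\frac{\kappa^2m}{4} .
\]
Hence $Q\ge\kappa^2m/12$ on one of the three networks. Consider that network. Since $|\pit_i-\pi_i|\le|\lt_i/\lambda_i-1|$ and $s_i\ge\kappa$, we have $Ne_f\ge\kappa^3m/12$. By Lemma~\ref{lem_stable},
\[
Ne_2=\delta^2\ge\kappa^2m\,\min\{1/16,\,1/(12C_2)\}.
\]
The first claim follows from $N\le38m^2$ and $m\le(3+100/\kappa)R$.

Lemma~\ref{lem_gap} also gives a probe $l$ with $\pi_l^*\ge e^{1/2}\pi_l^\circ$. Its two exact fugacities satisfy $\lambda_l^*\ge e^{1/2}\lambda_l^\circ>1.5\lambda_l^\circ$. No output satisfies $0.8\lambda_l^*\le\lt_l\le1.2\lambda_l^\circ$, which proves the second claim.
\end{proof}

\emph{Remark:} The three networks do not depend on the algorithm. Conditioning on the random seed therefore gives the same bounds, divided by three, for the expected errors of randomized algorithms, even with shared randomness.

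\section{Conclusions}\label{sec_conc}

On spatial SINR networks with bounded neighbourhoods, local Gibbsian problems approximate the exact fugacities throughout the interior of the rate region. For every fixed $\Delta\ge10$ and $0<\eps\le\kappa$, the best worst-case value of each of $e_f$, $e_1$ and $e_2$ over $R$-local algorithms is $\Theta(1/R)$. One deterministic algorithm attains all three orders. Accurate fugacities at every link cannot be guaranteed by any finite radius.

We have not optimized the constants. In particular, $C_1$ is exponential in a polynomial of $\Delta/\eps$, although the constant for attempt probabilities is polynomial. We also leave open whether time-invariant, locally computed fugacities can make the \emph{service rate} error of the worst link tend to zero as $R\to\infty$. For that error, Theorem~\ref{thm_lower} gives only a lower bound of order $R^{-1/2}$.

\section{Appendix}

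\subsection{Proof of Lemma~\ref{lem_rigid}}\label{app_rigid}

We use a Peierls argument on the left block under $p_0$. The probability that $O$ is the set of non-idle sites is proportional to $z^{|O|}2^{k(O)}$, where $k(O)$ counts the connected components of $O$ in the grid. Adding a site lowers $k(O)$ by at most $3$. The injection $O\mapsto O\cup U$ therefore shows that, for every set $U$ of sites,
\begin{equation}\label{eq_idle}
p_0(\text{all sites of $U$ are idle})\le(8/z)^{|U|}.
\end{equation}
Given all other sites, a site is idle with probability at least $1/(1+2z)$. By the sign symmetry, the target of each block link lies between $1/2-4/z$ and $1/2-1/(2+4z)=1/2-4\kappa$. This proves the first claim.

Call two sites $*$-adjacent if they are horizontal, vertical or diagonal neighbours. Let $V$ be the union of the $*$-connected components of idle sites that meet column $1$. We use planar duality for site percolation \cite[Chapter 2]{kesten} in the following form. If two non-idle boundary sites of a square grid are not joined by a grid path of non-idle sites, then a $*$-path of idle sites joins the two boundary arcs between them.

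Suppose that $|V|<n/2$, and that $V$ misses rows $l<l'$. Then $u_l$ and $u_{l'}$ are not idle. An idle $*$-path that starts in column $1$ between them lies in $V$. It cannot reach row $l$ or row $l'$, and it is too short to reach column $n$. By duality, $u_l$ and $u_{l'}$ are joined by non-idle sites, so $\sigma(u_l)=\sigma(u_{l'})$. The rows missed by $V$ form a strict majority, so this common sign is $\Phi$. Hence the left block contributes at most $|V|$ to $X$. If instead $|V|\ge n/2$, it contributes at most $n\le2|V|$.

At most $64^k$ $*$-connected sets of size $k$ contain a given site, as one sees by walking around a spanning tree. Assign each component of $V$ to its lowest site in column $1$, and put $\rho=512e^2/z<1/1200$. By \eqref{eq_idle},
\[
\E_{p_0}e^{2|V|}\le\Big(1+\sum_{k\ge1}\rho^k\Big)^n\le e^{2\rho n}.
\]
The blocks are independent, so $\E_{p_0}e^X\le e^{12\rho m}\le e^{m/100}$. Finally, Jensen's inequality gives $\E_\nu X\le D(\nu\|p_0)+\ln\E_{p_0}e^X$. \qed

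\subsection{Proof of Lemma~\ref{lem_region}}\label{app_region}

We use a circular colouring. On the circle $\mathbb{R}/\mathbb{Z}$, we assign to link $i$ an open arc of length $y_i$, so that conflicting links get disjoint arcs. The links whose arcs contain a uniformly random point then form a feasible schedule with mean $y$.

Call $l\in\{m,\dots,2m\}$ \emph{clean} if $y_i\le1/2-2\kappa$ for all links in rows $l$ and $l+1$ of the right block. Each exceptional link spoils at most two indices, so at least $m/2\ge1/(4\kappa)$ indices are clean. Choose exactly $1/(4\kappa)$ of them. Set $t_1=0$, and let $t_{l+1}=t_l+2\kappa$ if $l$ is chosen and $t_{l+1}=t_l$ otherwise. Then $t_l=0$ on $J_1$ and $t_l=1/2$ on $J_2$.

In the left block, centre the arcs of $+$ links at $0$ and those of $-$ links at $1/2$. In row $l$ of the right block, centre them at $t_l$ and $t_l+1/2$, respectively. Centre the arcs of probes at $1/2$.

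Consider a conflicting pair. If its links lie in rows $l$ and $l+1$ of the right block for a chosen $l$, their centres are at distance $1/2-2\kappa$. Both arcs have length at most $1/2-2\kappa$, so they are disjoint. In every other case the centres are antipodal, and the arcs are disjoint because $y_i+y_j\le1$. \qed

\subsection{Proof of Lemma~\ref{lem_stable}}\label{app_stable}

By continuity we may assume that $\lt>0$. Below, $C$ denotes absolute constants, and $L=670/\kappa^3$. Since $s+\kappa\one\in\Lambda$, Lemma~\ref{lem_bounded} gives $\ln\kappa\le\theta_i\le L$ for all $i$.

\emph{Step 1: Few of the fugacities $\lt_i$ are extreme.} Let
\[
B_0=\{i:|\st_i-s_i|>\kappa/2\},\qquad B=B_0\cup\partial B_0 .
\]
Then $|B_0|\le4\delta^2/\kappa^2\le m/4$ and $|B|\le10|B_0|$. Put $y=\st+\kappa\one_{\N\setminus B}$. Outside $B_0$ we have $y_i\le s_i+3\kappa/2\le1/2-2\kappa$. A conflicting pair that meets $B_0$ lies in $B$, and so satisfies $y_i+y_j=\st_i+\st_j\le1$. By Lemma~\ref{lem_region}, $y\in\Lambda$.

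Apply Lemma~\ref{lem_bounded} to $\lt$, with $F=\{i\notin B:\tht_i>2L\}$. It gives $2L|F|\le L(|F|+|B|)$, so $|F|\le|B|$. Let $A$ be the complement of $(B\cup F)\cup\partial(B\cup F)$. Then
\[
|\N\setminus A|\le200|B_0|\le C\delta^2 .
\]
The set $A\cup\partial A$ is disjoint from $B\cup F$. On this set $\lt_i\ge\st_i\ge\kappa/2$, and so $\ln(\kappa/2)\le\tht_i\le2L$.

\emph{Step 2: Bounding the relative entropy.} Apply Lemma~\ref{lem_boundary} to $\lt$, taking for $\nu$ the law of $x_A$ under $p_\lambda$. We have $H(p_\lambda)\le H(\nu)+|\N\setminus A|\ln2$ and $H_{\lt}(A)\le H(p_{\lt})$. Therefore
\[
H(p_\lambda)-H(p_{\lt})\le\sum_{i\in A}\tht_i(\st_i-s_i)+C\delta^2 .
\]
By \eqref{eq_var} and the bounds on $\theta$,
\begin{align*}
D(p_{\lt}\|p_\lambda)&=H(p_\lambda)-H(p_{\lt})-\sum_{i\in\N}\theta_i(\st_i-s_i)\\
&\le\sum_{i\in A}(\tht_i-\theta_i)(\st_i-s_i)+C\delta^2 .
\end{align*}
For $i\in A$, both $\theta_i$ and $\tht_i$ lie in the fixed interval $[\ln(\kappa/2),2L]$, so $|\tht_i-\theta_i|\le C|\pit_i-\pi_i|$. By the Cauchy--Schwarz inequality, $D(p_{\lt}\|p_\lambda)\le C\delta\sqrt Q+C\delta^2$.

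\emph{Step 3: Conclusion.} Outside $B_0$ we have $\st_i\ge\kappa/2$. Lemma~\ref{lem_kl} and \eqref{eq_pinsker} give
\[
Q\le|B_0|+\frac{100}{\kappa}D(p_{\lt}\|p_\lambda)\le C\delta\sqrt Q+C\delta^2 .
\]
Since $C\delta\sqrt Q\le Q/2+C^2\delta^2/2$, the lemma follows. \qed

\end{document}
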